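\documentclass[intlimits,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\title[Jacobians of open and discrete mappings]
{Jacobians of open and discrete $W^{1,p}$ mappings, case $p\leq n-1$}
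\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We answer Hencl's question whether the Jacobian of a continuous, open and
discrete Sobolev mapping can change sign. For homeomorphisms the critical
exponent is $[n/2]$. We prove that for open and discrete mappings it is $n-1$.
In every dimension $n\geq 3$ we construct such a mapping, of bounded
multiplicity, that belongs to $W^{1,p}_{\rm loc}$ for all $p<n-1$ and whose
Jacobian takes each sign on a set of positive measure. We also show that no such
example exists in $W^{1,n-1}_{\rm loc}$.
\end{abstract}
\maketitle

\section{Introduction and results}

A continuous mapping $f:\Omega\to\R^n$ of a domain $\Omega\subset\R^n$ is
\emph{open} if images of open sets are open, and it is \emph{discrete} if no
fiber of $f$ accumulates in $\Omega$. Non-constant holomorphic functions and
quasiregular mappings have both properties, and establishing them is the usual
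first step in proving that an elastic deformation is injective. Like a
homeomorphism, an open and discrete mapping has a topological orientation: it is
either \emph{sense preserving} or \emph{sense reversing}, see
Section~\ref{S:degree}. At points of differentiability, a non-zero Jacobian $J_f$
has the sign of this orientation. Open mappings in $W^{1,p}_{\rm loc}$ with
$p>n-1$ are differentiable a.e. \cite{V65}, so for these exponents the Jacobian
of an open and discrete mapping does not change sign.

For homeomorphisms one can go much lower. Answering a question raised by
Haj\l{}asz in 2001, Hencl and Mal\'y \cite{HM} proved the following result, in
which $[\,\cdot\,]$ denotes the integer part.

\begin{theorem}\label{T:HM}
Suppose that $n\leq3$ and $p\geq1$, or that $n\geq4$ and $p>[n/2]$. Then every
sense preserving homeomorphism $f\in W^{1,p}_{\rm loc}(\Omega,\R^n)$ has
$J_f\geq0$ a.e.
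\end{theorem}

The exponent cannot be lowered, as shown by Hencl and Vejnar \cite{HV} for $p=1$
and by Campbell, Hencl and Tengvall \cite{CHT} in general.

\begin{theorem}\label{T:CHT}
For $n\geq4$ and $1\leq p<[n/2]$, some homeomorphism in
$W^{1,p}((-1,1)^n,\R^n)$ has a Jacobian that takes each sign on a set of positive
measure.
\end{theorem}

Goldstein and Haj\l{}asz \cite{GH} treated the exponent $p=[n/2]$ under
additional assumptions on $f$ and $f^{-1}$. Weak limits of homeomorphisms are
studied in \cite{HO}, and $BV$ homeomorphisms in \cite{Petr}.

All these results concern injective mappings and their limits. The positive ones
rest on the invariance of the linking number, which is lost once branching is
allowed. This led Hencl \cite[Open problem~11]{Hencl} to ask:

\begin{question}\label{Q}
Let $n\geq4$ and $[n/2]<p\leq n-1$, or let $n=3$ and $1\leq p\leq2$. Is there an
open and discrete mapping $f\in W^{1,p}(\Omega,\R^n)$ of a domain
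$\Omega\subset\R^n$ such that $\{J_f>0\}$ and $\{J_f<0\}$ both have positive
measure?
\end{question}

We answer this question for all $n$ and $p$. Our main result says that such
mappings exist for every $p<n-1$. Let $\cR$ be the reflection of $\R^n$ in a
coordinate hyperplane.

\begin{theorem}\label{main}
For every $n\geq3$ there is an integer $m=m(n)$ with the following property.
Given $\eps>0$, there are a Cantor set $A\subset(0,1)^n$ with $|A|>1-\eps$ and a
sense preserving, open and discrete mapping $f:\R^n\to\R^n$ such that
\begin{enumerate}
\item[(a)] $f\in W^{1,p}_{\rm loc}(\R^n,\R^n)$ for all $1\leq p<n-1$, and $f$ is
locally Lipschitz in $\R^n\setminus A$;
\item[(b)] $f=\cR$ on $A$, $J_f=-1$ a.e. in $A$, and $J_f>0$ a.e. in
$\R^n\setminus A$;
\item[(c)] every point has at most $m$ preimages.
\end{enumerate}
\end{theorem}

At the remaining exponent the answer is the opposite.

\begin{theorem}\label{T:border}
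Let $\Omega\subset\R^n$, $n\geq3$, be a domain. If
$f\in W^{1,n-1}_{\rm loc}(\Omega,\R^n)$ is open, discrete and sense preserving,
then $J_f\geq0$ a.e.
\end{theorem}

\begin{remark}
By (a) and (b), the mapping in Theorem~\ref{main} sends null sets to null sets,
and its Jacobian is non-zero a.e. Theorem~\ref{T:HM} forces $A$ to lie, up to a
null set, in the branch set of $f$. We make no attempt to minimize $m$.
\end{remark}

The two theorems have the following consequences.

\begin{corollary}\label{C1}
Let $n\geq3$ and $p\geq1$. An open and discrete mapping of a domain in $\R^n$, of
class $W^{1,p}$ and with a Jacobian that changes sign, exists if and only if
$p<n-1$.
\end{corollary}

\begin{corollary}\label{C2}
In every dimension $n\geq3$ there is an open and discrete mapping that belongs to
$W^{1,p}((0,1)^n,\R^n)$ for all $p<n-1$ and is not a limit, in the norm of
$W^{1,1}$, of smooth or piecewise affine open and discrete mappings.
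\end{corollary}

For $n=3$ this contrasts with the case of homeomorphisms, for which approximation
by diffeomorphisms in $W^{1,p}$ has recently been announced for all finite $p$
\cite{OpenAI}.

\begin{proof}[Proof of Corollaries~\ref{C1} and~\ref{C2}]
For Corollary~\ref{C1}, restrict the mapping $f$ of Theorem~\ref{main} to
$(0,1)^n$, and apply Theorem~\ref{T:border} when $p\geq n-1$. If the same $f$ were
a limit of mappings $f_k$ as in Corollary~\ref{C2}, then along a subsequence
$J_{f_k}\to J_f$ a.e. By Theorem~\ref{T:border} no $J_{f_k}$ changes sign, so
neither does $J_f$, contrary to (b).
\end{proof}

Let us describe the ideas. Near a typical point where $J_f<0$, rescalings of $f$
converge to an orientation reversing linear map, and the convergence is uniform
on almost all spheres of dimension less than $p$. Hence they reverse the linking
numbers of such spheres, which gives Theorem~\ref{T:HM}. On spheres of dimension
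exactly $p$ uniform convergence fails. The idea of \cite{GH} is to replace it by a
homotopy that sweeps out a small volume, and to choose the second sphere of the
link in the target, away from that homotopy.

For an open and discrete mapping one linking number still has a definite sign,
that of an $(n-1)$-sphere with a point. We prove Theorem~\ref{T:border} by
applying the method of \cite{GH} to this link. The additional assumptions of
\cite{GH} are not needed here. A point requires no control of the inverse, and
bounded multiplicity makes the image of almost every sphere negligible.

Theorem~\ref{main} shows that linking gives no other obstruction. We surround $A$
by the $(n-2)$-skeleton $K$ of a Whitney decomposition, and construct a sense
preserving branched covering that equals $\cR$ on $A$ and is close to $\cR$ on
$K$. Then we squeeze most of the complement of $A$ towards $K$, which costs finite
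energy for $p<n-1$. The plan of prescribing a reflection on a lower dimensional
set, with the help of a generic projection, comes from \cite{HV,CHT}. There the
projection is injective on that set and a shear does the job. In codimension two
the projection has crossings, and they accumulate at $A$. We reverse them with a
family of complex polynomials. Discreteness requires one bound for the degree at
all scales, and we obtain it because a fiber contains a bounded number of
crossings, although it contains arbitrarily many points of $K$.

Section~\ref{Prelim} contains the tools, both known ones and the new interpolation
result, Proposition~\ref{P:interp}. The short Section~\ref{S:border} is the proof
of Theorem~\ref{T:border}, and Section~\ref{S:main} is the proof of
Theorem~\ref{main}.

Throughout, $n\geq3$ and $d=n-2$. We write $|E|$ for Lebesgue measure, $\fint$ for
the integral average, $\B^n$ for the unit ball and $|Df|$ for the operator norm.
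Points of $\R^n$ are denoted by $\xi$. When we identify $\R^n$ with
$\C\times\R^d$, we write $\xi=(z,t)$, $z=x+iy$, and $\pi(z,t)=t$. Smooth means
$C^\infty$, simplices are closed, and the constants $C$ may change from line to
line.

\section{Preliminaries}\label{Prelim}

\subsection{Degree of open and discrete mappings}\label{S:degree}
We use the standard properties of the Brouwer degree. The next lemma follows from
the work of \v{C}ernavski\u{\i} \cite{Cer} and V\"ais\"al\"a \cite{V66}, see
\cite[Section~I.4]{Rickman}.

\begin{lemma}\label{L:CV}
Let $f:\Omega\to\R^n$ be open and discrete on a domain $\Omega$. Then $f$ has
bounded multiplicity on each compact set. The numbers $\deg(f,G,\xi')$, where
$G\Subset\Omega$ is a domain and $\xi'\in f(G)\setminus f(\partial G)$, are either
all positive or all negative.
\end{lemma}

We call $f$ sense preserving in the first case and sense reversing in the second.
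Our examples will be built from families of planar maps.

\begin{lemma}\label{L:fiber}
Let $H_t:\C\to\C$, $t\in\R^d$, be jointly continuous in $(z,t)$. If each $H_t$ is
discrete and has non-zero local degree at every point, then
$(z,t)\mapsto(H_t(z),t)$ is open and discrete.
\end{lemma}
\begin{proof}
Discreteness is clear. Given $(z_o,t_o)$, put $w_o=H_{t_o}(z_o)$. For every small
disc $D$ centered at $z_o$ we have $w_o\notin H_{t_o}(\partial D)$ and
$\deg(H_{t_o},D,w_o)\neq0$. The degree is unchanged for $(w,t)$ close to
$(w_o,t_o)$, so $w\in H_t(D)$ for all such $(w,t)$.
\end{proof}

\subsection{Blow-up and homotopies of small volume}
The first result is a classical consequence of the Calder\'on--Zygmund
differentiability theorem, see \cite[Section~2.2]{GH}.

\begin{lemma}\label{L:blow}
If $f\in W^{1,p}_{\rm loc}(\Omega,\R^n)$, $1\leq p<\infty$, then for a.e.
$\xi_o\in\Omega$ the mappings $f_r(\xi)=(f(\xi_o+r\xi)-f(\xi_o))/r$ converge in
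$W^{1,p}(\B^n,\R^n)$, as $r\to0$, to $f_0(\xi)=Df(\xi_o)\xi$.
\end{lemma}

The second is due to Goldstein and Haj\l{}asz \cite[Section~2.4]{GH}. We state it
in codimension one.

\begin{proposition}\label{P:GH}
Let $u\in W^{1,n-1}\cap C^0(\Sph^{n-1},\R^n)$ and let
$v\in C^\infty(\Sph^{n-1},\R^n)$. There is a continuous
$\Xi:\Sph^{n-1}\times[0,1]\to\R^n$ with $\Xi(\cdot,0)=v$, $\Xi(\cdot,1)=u$ and
$$
|\Xi(\Sph^{n-1}\times[0,1))|\leq C(n)\Vert u-v\Vert_{W^{1,n-1}}
\big(\Vert u-v\Vert_{W^{1,n-1}}+\Vert Dv\Vert_{L^n}\big)^{n-1}.
$$
\end{proposition}

\subsection{Triangulations and squeezing}
We need arbitrarily fine triangulations of bounded geometry.

\begin{lemma}\label{L:tri}
Let $\Omega\subsetneq\R^n$ be open and let $\varrho:\Omega\to(0,\infty)$ be
continuous. There is a locally finite triangulation $\cT$ of $\Omega$ such that
\begin{enumerate}
\item[(a)] $\diam\Delta\leq\min\{1,\min_\Delta\varrho,\dist(\Delta,\partial\Omega)\}$
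for every simplex $\Delta$;
\item[(b)] the $n$-simplices belong to a finite list of similarity classes that
depends on $n$ only, and each vertex belongs to at most $N=N(n)$ simplices;
\item[(c)] the vertices are divided into \emph{heavy} and \emph{light} ones so that
each $n$-simplex has $d+1$ heavy vertices and two light ones.
\end{enumerate}
\end{lemma}
\begin{proof}
Decreasing $\varrho$, we may assume that it is $\frac1{10}$-Lipschitz and at most
$\min\{1,\frac1{10}\dist(\cdot,\partial\Omega)\}$. The maximal dyadic cubes
$Q\subset\Omega$ with $\diam Q\leq\min_Q\varrho$ tile $\Omega$, and cubes that touch
have comparable sizes. Those relatively open faces of these cubes that are minimal
with respect to inclusion form a cell decomposition of $\Omega$. Triangulate the
cells in order of increasing dimension, coning the boundary of each from its
center. Then (a) and (b) hold, and every $n$-simplex has as vertices the centers of
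cells of dimensions $0,1,\dots,n$. Call the center of a cell heavy if the cell has
dimension at most $d$.
\end{proof}

The heavy vertices of an $n$-simplex $\Delta$ span a $d$-simplex, the
\emph{heavy face} of $\Delta$. The next lemma says that, after a change of
variables, only these faces contribute to the energy. It is a homeomorphic version
of the familiar retraction onto a skeleton, see \cite{FF,White}.

\begin{lemma}\label{L:squeeze}
Let $\cT$ be as in Lemma~\ref{L:tri}, and let $\Delta_1,\Delta_2,\dots$ be
$n$-simplices of $\cT$ with $\sum_k|\Delta_k|<\infty$ and with heavy faces
$\sigma_k$. Suppose that $g:\Omega\to\R^n$ is smooth on each simplex and
$$
\fint_{\sigma_k}|D(g|_{\sigma_k})|^{n-1}\leq2^{n-1}\quad\text{for all }k.
$$
Then there is a homeomorphism $\Phi$ of $\Omega$, mapping each $n$-simplex onto
itself by an orientation preserving diffeomorphism, such that
$$
\sum_k\int_{\Delta_k}|D(g\circ\Phi)|^p<\infty\quad\text{for all }1\leq p<n-1.
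$$
\end{lemma}
\begin{proof}
Give each heavy vertex $v$ the weight $\omega_v=1$ and each light vertex a weight
$\omega_v\in(0,1]$. In barycentric coordinates $\beta_v$, define
$$
\Phi\Big(\sum_v\beta_v v\Big)=\frac{\sum_v\beta_v\omega_v v}{\sum_v\beta_v\omega_v}.
$$
This is a homeomorphism whose inverse is given by the reciprocal weights. It is a
diffeomorphism of each simplex, isotopic to the identity.

Fix $\Delta=\Delta_k$ and $\sigma=\sigma_k$, and let $s$ be the sum of the heavy
coordinates. On $\Delta$,
$$
D\Phi=\frac{\sum_v\omega_v(v-\Phi)\otimes\nabla\beta_v}{\sum_v\beta_v\omega_v},
\qquad\text{so}\qquad|D\Phi|\leq\frac{C(n)}{s}.
$$
Let $\Phi_0:\Delta\cap\{s>0\}\to\sigma$ be given by the same formula with both
light weights equal to zero. It satisfies the same estimate. Write $\xi=sa+(1-s)b$,
where $a=\Phi_0(\xi)\in\sigma$ and $b$ lies on the edge joining the light vertices.
The normalized measure on $\Delta$ is $c(n)s^d(1-s)\,ds\,da\,db$, with $da$ and $db$
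normalized. Hence $s^{-1}\in L^p(\Delta)$ for $p<d+1=n-1$, and
\begin{equation}\label{eq:Phi0}
\fint_\Delta|D(g\circ\Phi_0)|^p\leq
C\int_0^1s^{d-p}\,ds\fint_\sigma|D(g|_\sigma)|^p\leq C(n,p).
\end{equation}
As the two light weights tend to zero, $D(g\circ\Phi)\to D(g\circ\Phi_0)$ a.e. in
$\Delta$, and the convergence is dominated by $Cs^{-1}\sup_\Delta|Dg|$. A vertex
belongs to finitely many simplices, so we can choose all weights so small that
$$
\fint_{\Delta_k}|D(g\circ\Phi)-D(g\circ\Phi_0)|^{p_k}\leq1,
\qquad p_k=n-1-\tfrac1k,
$$
for every $k$. Given $p<n-1$, this and \eqref{eq:Phi0} yield
$\int_{\Delta_k}|D(g\circ\Phi)|^p\leq C(n,p)|\Delta_k|$ whenever $p_k\geq p$. The
finitely many other integrals are finite.
\end{proof}

\subsection{Functions on a complex}
Let $K\subset\C\times\R^d$ be a locally finite simplicial complex that is a union
of $d$-simplices, and suppose that $\pi$ is injective on each of them. A function
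$w:K\to\C$ is \emph{basic at} $\xi\in K$ if $w=\gamma\circ\pi$ in a neighborhood of
$\xi$ in $K$, for some smooth $\gamma:\R^d\to\C$. A basic function takes equal
values at the points of a fiber that merge at $\xi$, which is what will allow us
to interpolate it by polynomials.

\begin{lemma}\label{L:basic}
Let $K_0\subset K$ be a subcomplex of dimension less than $d$, and let $O$ be a
neighborhood of $K_0$ in $K$. Let $w_0:K\to\C$ be smooth on each simplex, and let a
number $\delta_\sigma>0$ be given for each $d$-simplex $\sigma$. Then there is
$w:K\to\C$, smooth on each simplex, basic at every point of $K_0$, equal to $w_0$
outside $O$, and such that
$$
\Vert w-w_0\Vert_{L^\infty(\sigma)}+\Vert D(w-w_0)\Vert_{L^{n-1}(\sigma)}
<\delta_\sigma\quad\text{for all }\sigma.
$$
\end{lemma}
\begin{proof}
List the simplices of $K_0$ so that each comes after its proper faces, and modify
the function once for each of them. When we reach $\tau$, the current function $w$
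is basic at all points of $\partial\tau$. Hence it is basic at all points of
$\tau\setminus\tau'$ for some compact $\tau'\subset\tau\setminus\partial\tau$.
Choose a smooth $\gamma$ with $\gamma\circ\pi=w$ on $\tau$. Let $\mu_s$ be a smooth
cut-off function on $\R^d$ that equals $1$ within distance $s$ of $\pi(\tau')$,
vanishes beyond distance $2s$, and satisfies $|\nabla\mu_s|\leq C/s$. On the
simplices that contain $\tau$ add to $w$ the function
$$
(\mu_s\circ\pi)(\gamma\circ\pi-w),
$$
and elsewhere leave $w$ unchanged.

Since $\pi$ is injective on each simplex, for small $s$ the correction is supported
in $O$ and vanishes near all faces that do not contain $\tau$. Thus the new function
is well defined, is basic wherever $w$ was, and is basic on $\tau'$. Because
$\gamma\circ\pi-w$ vanishes on $\tau$, the correction is $O(s)$ and its gradient is
bounded independently of $s$. The measure of its support tends to zero, as
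$\dim\tau<d$. So the correction is as small as we wish in the required norms. Each
$d$-simplex is affected by fewer than $2^{d+1}$ steps, and the lemma follows.
\end{proof}

\subsection{Interpolation by branched coverings}
For an odd integer $m$ let
$$
W(z)=\bar z^{\,m}/|z|^{m-1},\qquad W(0)=0.
$$
This mapping has degree $-m$ and fixes every point of the real axis. We will modify
it so that it almost fixes a moving finite set with a bounded number of exceptional
points. The total number of points is not restricted.

Let $T\subset\R^d$ be open. Consider relatively closed sets
$F_\sigma\subset E_\sigma\subset T$, where the family $\{E_\sigma\}$ is locally
finite in $T$, and smooth functions $z_\sigma=x_\sigma+iy_\sigma:T\to\C$. We say
that $\sigma$ is \emph{active} at $t$ if $t\in E_\sigma$, and \emph{special} at $t$
if $t\in F_\sigma$.

\begin{proposition}\label{P:interp}
Let $M\geq1$ and $m=2M+1$. There is $\kappa=\kappa(M)\in(0,\frac18]$ with the
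following property. Assume that, at every $t\in T$,
\begin{enumerate}
\item[(a)] at most $M$ indices are special, and $|z_\sigma(t)|<\kappa$ for each of
them;
\item[(b)] if $\sigma$ is active but not special, then $y_\sigma(t)=0$ and
$x_\sigma(t)\neq x_{\sigma'}(t)$ for every other active $\sigma'$.
\end{enumerate}
Then there is a continuous $\delta:T\to(0,\frac18]$ such that, whenever functions
$w_\sigma:E_\sigma\to\C$ satisfy
\begin{enumerate}
\item[(c)] $|w_\sigma-z_\sigma|<\delta$ on $F_\sigma$, and $w_\sigma=z_\sigma$ on
$E_\sigma\setminus F_\sigma$;
\item[(d)] for all $t_o\in T$ and $z\in\C$ there is a smooth function $\gamma$ such
that $w_\sigma=\gamma$ on $E_\sigma$ near $t_o$, for every $\sigma$ active at $t_o$
with $z_\sigma(t_o)=z$,
\end{enumerate}
one can find mappings $H_t:\C\to\C$, smooth in $(z,t)\in\C\times T$, such that
\begin{enumerate}
\item[(i)] $H_t(z_\sigma(t))=w_\sigma(t)$ for $t\in E_\sigma$;
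\item[(ii)] $H_t(z)=W(z)$ for $|z|\geq2$, and $|H_t(z)|\leq2$ for $|z|\leq2$;
\item[(iii)] $H_t$ is discrete, its local degree is negative at every point, and its
Jacobian is negative outside a finite set.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a smooth even function $\lambda:\R\to[0,1]$ that equals $1$ on
$[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. For a polynomial $P$ put
$$
\widehat P(z)=z^m+\lambda(|z|)(P(z)-z^m),\qquad
\Vert P\Vert=\sup_{|z|\leq2}|P(z)|.
$$
By the Cauchy estimates there is $\kappa_0\in(0,\frac14)$ such that the condition
\begin{equation}\label{eq:close}
\Vert P-z^m\Vert<\kappa_0
\end{equation}
implies $|D\widehat P-D(z^m)|<m4^{1-m}$ everywhere, whatever the degree of $P$. In
that case $\widehat P$ has positive Jacobian for $|z|\geq\frac14$, and it is a
non-constant polynomial for $|z|<\frac12$. Hence $\widehat P$ is discrete, has
positive local degree everywhere, and has finitely many critical points. If $P$ has
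real coefficients, then also $\widehat P'(x)>0$ for real $x$ with $|x|\geq\frac14$.
Choose $\kappa\leq\frac18$ so that \eqref{eq:close} holds for every monic $P$ of
degree $m$ with $P(0)=0$ whose critical points lie in $\{|z|\leq\kappa\}$.

We will use the Chinese remainder theorem in the following form. If
$q_1,\dots,q_l$ are pairwise coprime monic polynomials, then there is exactly one
polynomial of degree less than $\sum_j\deg q_j$ with prescribed remainders modulo
all $q_j$. It depends smoothly on the data, and it is real if the data are real.

\smallskip
\emph{Step 1. A local polynomial that is constant on the special groups.}
Fix $t_o\in T$. Let $a_1,\dots,a_l$ be the distinct values of $x_\sigma(t_o)$ over
the indices special at $t_o$. Let $I_j$ be the set of special indices with
$x_\sigma(t_o)=a_j$, and put $k_j=\#I_j$. By (a), $k=\sum_jk_j\leq M$. Define $P_*$
by
$$
P_*(0)=0,\qquad P_*'(z)=m(z^2+\kappa^2)^{M-k}\prod_j(z-a_j)^{2k_j}.
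$$
It is real, monic of degree $m$, and satisfies \eqref{eq:close}. On the real axis
$\widehat P_*'>0$ except at the points $a_j$. For $(t,e)$ close to $(t_o,0)$, the
real polynomials
$$
q_j(z)=\prod_{\sigma\in I_j}\big((z-x_\sigma(t))^2+e^2y_\sigma(t)^2\big)
$$
are pairwise coprime. So there is a unique real polynomial $P_{t,e}$ with
$$
\deg(P_{t,e}-P_*)<2k,\qquad P_{t,e}\equiv P_*(a_j)\pmod{q_j}\quad\text{for all }j.
$$
If $k=0$ we take $P_{t,e}=P_*$. The polynomial $P_{t,e}$ is smooth in $(t,e)$, and
$P_{t_o,0}=P_*$ because $(z-a_j)^{2k_j}$ divides $P_*-P_*(a_j)$.

Choose $\ell>0$ so that the intervals $[a_j-3\ell,a_j+3\ell]$ are disjoint, lie in
$(-\frac12,\frac12)$, and contain no $x_\sigma(t_o)$ with $\sigma$ active but not
special at $t_o$. This is possible by (b). Let $\vartheta:\R\to\R$ be smooth and
non-decreasing, with $\vartheta=a_j$ on $[a_j-\ell,a_j+\ell]$ and $\vartheta(x)=x$ at
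distance at least $2\ell$ from all $a_j$. Let $\psi:\R\to[0,1]$ be smooth, equal to
$0$ within distance $2\ell$ of the $a_j$, and equal to $1$ at distance at least
$3\ell$ from them. Put
$$
\phi_{t,e}=\widehat P_*\circ\vartheta+\psi\,(\widehat P_{t,e}-\widehat P_*)
\quad\text{on }\R.
$$
The second term is supported in a fixed compact set on which the first has positive
derivative, and it tends to $0$ in $C^1$ as $(t,e)\to(t_o,0)$.

Thus there are a neighborhood $U$ of $t_o$ and $e_U\in(0,1]$ such that, for $t\in U$
and $0<e\leq e_U$, the polynomial $P_{t,e}$ satisfies \eqref{eq:close} and
$\phi=\phi_{t,e}$ satisfies
\begin{equation}\label{eq:phi}
\phi'\geq0,\qquad\phi'(x)>0\ \text{ for }|x|\geq\tfrac12,\qquad
\phi(x)=x^m\ \text{ for }|x|\geq1.
\end{equation}
Shrinking $U$, we may also assume the following for $t\in U$. An index that is
active, or special, at $t$ is so at $t_o$. If $\sigma\in I_j$, then
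$|x_\sigma(t)-a_j|<\ell/2$ and $|z_\sigma(t)|<\kappa$. For the other active indices,
$x_\sigma(t)$ has distance more than $3\ell$ from all $a_j$.

If (c) holds with $\delta(t)\leq\ell/2$, then
\begin{equation}\label{eq:local}
\widehat P_{t,e}\big(x_\sigma(t)-iey_\sigma(t)\big)
=\phi_{t,e}\big(\operatorname{Re}w_\sigma(t)\big)
\quad\text{for }t\in U\cap E_\sigma.
\end{equation}
Indeed, for $\sigma\in I_j$ both sides equal $P_*(a_j)$. Any other active $\sigma$ is
not special at $t$, so $w_\sigma(t)=z_\sigma(t)$ is real, and
$\phi_{t,e}=\widehat P_{t,e}$ at this point.

\smallskip
\emph{Step 2. Gluing.}
Take a locally finite smooth partition of unity on $T$ subordinate to the
neighborhoods $U$. Choose positive smooth functions $e(t)$ and $\delta(t)\leq\frac18$
such that, on the support of each member of the partition, $e\leq e_U$ and
$\delta\leq\ell/2$ for the corresponding $U$ and $\ell$. This defines $\delta$. Let
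$P^0_t$ and $\phi^0_t$ be the resulting convex combinations of the $P_{t,e(t)}$ and
the $\phi_{t,e(t)}$. The conditions \eqref{eq:close}, \eqref{eq:phi} and
\eqref{eq:local} are preserved under convex combinations. Hence $P^0_t$ satisfies
\eqref{eq:close}, $\phi^0_t$ satisfies \eqref{eq:phi}, and, with
$\zeta_\sigma=x_\sigma-iey_\sigma$ and $w_\sigma=u_\sigma+iv_\sigma$,
\begin{equation}\label{eq:base}
\widehat{P^0_t}(\zeta_\sigma(t))=\phi^0_t(u_\sigma(t))\quad\text{for }t\in E_\sigma.
\end{equation}

\smallskip
\emph{Step 3. Separating the points of a group.}
There are polynomials $Q_t$, of locally bounded degree and smooth in $t$, with
$Q_t(\zeta_\sigma(t))=w_\sigma(t)$ for $t\in E_\sigma$. By a partition of unity it
suffices to find them near a given $t_o$. Divide the indices active at $t_o$ into
classes according to the value of $z_\sigma(t_o)$, or equivalently of
$\zeta_\sigma(t_o)$. The polynomials $q_I=\prod_{\sigma\in I}(z-\zeta_\sigma(t))$ of
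different classes $I$ are coprime for $t$ near $t_o$. We let
$Q_t\equiv\gamma_I(t)\pmod{q_I}$, where $\gamma_I$ is the function given by (d).

Now set
$$
P_t=P^0_t+\eta(t)Q_t,\qquad\phi_t(x)=\phi^0_t(x)+\eta(t)\lambda(x)x.
$$
Here $\eta:T\to(0,1]$ is smooth and so small that $P_t$ satisfies \eqref{eq:close}
and $\phi_t'(x)>0$ for $|x|\geq\frac12$. For $|x|\leq\frac12$ we have
$\phi'_t\geq\eta(t)$, so $\phi_t'>0$ on $\R$. If $\sigma$ is special at $t$, then
$|\zeta_\sigma|,|w_\sigma|<\frac14$. If it is active but not special, then
$\zeta_\sigma=w_\sigma$ is real. In both cases \eqref{eq:base} gives
\begin{equation}\label{eq:values}
\widehat{P_t}(\zeta_\sigma)=\phi_t(u_\sigma)+i\eta v_\sigma.
\end{equation}

\smallskip
\emph{Step 4. Definition of $H_t$.}
For $0<s\leq1$ let $V^s$ be the flow of the vector field
$-\lambda(|z|)y\,\partial_y$ at time $\log(1/s)$. It is the identity on the real axis
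and outside the unit disc, and $V^s(x+iy)=x+isy$ for $|z|\leq\frac12$. Let $\nu$ be a
radial diffeomorphism of $\C$ with $\nu(z)=z$ for $|z|\leq\frac12$ and
$\nu(z)=|z|^{m-1}z$ for $|z|\geq1$. The mapping
$$
G_t(x+iy)=(1-\lambda(y))x+\lambda(y)\nu^{-1}(\phi_t(x))+iy
$$
is an orientation preserving diffeomorphism, equal to the identity outside
$[-1,1]^2$. Define
$$
H_t(z)=\big(\nu\circ G_t\circ V^{\eta(t)}\big)^{-1}
\Big(\widehat{P_t}\big(\,\overline{V^{e(t)}(z)}\,\big)\Big).
$$
Property (iii) follows from the properties of $\widehat{P_t}$ and the complex
conjugation in this formula. Property (ii) holds because $\widehat{P_t}(z)=z^m$ for
$|z|\geq1$, $|\widehat{P_t}|\leq2^m$ for $|z|\leq2$, and $G_t$ and $V^s$ are the
identity for $|z|\geq2$.

Finally, $\overline{V^{e}(z_\sigma)}=\zeta_\sigma$ for active $\sigma$. So (i) follows
from \eqref{eq:values} once we know that
$$
\nu\circ G_t\circ V^{\eta}(w_\sigma)=\phi_t(u_\sigma)+i\eta v_\sigma.
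$$
This is clear if $w_\sigma$ is real. If $\sigma$ is special, then by \eqref{eq:values}
the right-hand side has modulus at most $\kappa^m+\kappa_0<\frac12$. Thus $\nu$ fixes
both this number and its real part, and the equality holds again.
\end{proof}

\section{Proof of Theorem~\ref{T:border}}\label{S:border}

Suppose that $J_f<0$ on a set of positive measure. Choose a point $\xi_o$ of this
set at which Lemma~\ref{L:blow} holds with $p=n-1$. There are $r_k\searrow0$ such that
the mappings $f_k=f_{r_k}$ are defined near the closed unit ball and
$$
\sum_k\Vert f_k-f_0\Vert^{n-1}_{W^{1,n-1}(\B^n)}<\infty.
$$
Each $f_k$ is open, discrete and sense preserving, while $f_0$ is linear with negative
determinant. Let $B_s$ be the ball of radius $s$ centered at the origin. Integration
in polar coordinates shows that, for a.e. $s\in(\frac12,1)$, the restrictions of the
$f_k$ belong to $W^{1,n-1}(\partial B_s)$ and
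\begin{equation}\label{eq:sphere}
\Vert f_k-f_0\Vert_{W^{1,n-1}(\partial B_s)}\to0.
\end{equation}

By Lemma~\ref{L:CV}, $f_k$ is at most $N_k$-to-one on the closed unit ball, for some
finite $N_k$. Therefore
$$
\sum_{s\in I}|f_k(\partial B_s)|\leq N_k|f_k(\B^n)|<\infty
$$
for every finite $I\subset(0,1)$, and only countably many of these spheres have an
image of positive measure. Fix $s$ such that \eqref{eq:sphere} holds and
$|f_k(\partial B_s)|=0$ for all $k$.

Proposition~\ref{P:GH} gives homotopies $\Xi_k$ from $f_0|_{\partial B_s}$ to
$f_k|_{\partial B_s}$. The last slice of $\Xi_k$ has a null image, so
$|\Xi_k(\partial B_s\times[0,1])|\to0$. Since $|f_0(B_s)|>0$, for large $k$ some point
$\xi'\in f_0(B_s)$ is missed by the whole homotopy. Then
$$
\deg(f_k,B_s,\xi')=\deg(f_0,B_s,\xi')=-1.
$$
But the degree of a sense preserving mapping is positive on its image and zero
elsewhere. This contradiction proves the theorem. \qed

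\section{Proof of Theorem~\ref{main}}\label{S:main}

We will construct an open and discrete mapping $h$ that satisfies (a) and (c), equals
the identity on $A$, and has negative Jacobian a.e. outside $A$. Then $f=\cR\circ h$
is the required mapping. It is sense preserving by Lemma~\ref{L:CV}, because it is an
orientation preserving diffeomorphism on some open set.

Fix real numbers $\theta_1,\theta_2,\dots$ that are algebraically independent over
$\Q$, and let $\F$ be the countable field they generate. Let $\Pi_1,\Pi_2,\dots$ be the
affine hyperplanes of $\R^d$ defined over $\F$. For $d=1$ these are points.

\smallskip
\emph{The Cantor set.}
Let $A=\bigcap_jA_j\subset(0,1)^n$ be a standard Cantor set with $|A|>1-\eps$. Here
$A_j$ is a finite union of disjoint closed cubes with edges parallel to the axes,
$A_{j+1}$ lies in the interior of $A_j$, and the diameters of the cubes tend to zero.
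Put $\Omega=\R^n\setminus A$.

Finitely many disjoint cubes inside a cube can be shrunk, and then moved to any
prescribed distinct positions, by a compactly supported isotopy. So we can choose
inductively orientation preserving diffeomorphisms $S_{(j)}$ of $\R^n$ with
$S_{(j+1)}=S_{(j)}$ outside $A_j$ and with the following property. On each cube $Q$ of
$A_j$, the map $S_{(j)}$ is a dilation followed by a translation, onto a cube $Q^*$
centered on $\{0\}\times\R^d$ such that $\diam Q^*<1/j$ and
$\pi(Q^*)\cap\Pi_j=\varnothing$. The limit $S$ is a homeomorphism of $\R^n$ and a
diffeomorphism on $\Omega$. Moreover,
$$
S(A)=\{0\}\times\Gamma,
$$
where $\Gamma\subset\R^d$ is compact and meets none of the $\Pi_j$. Let
$T=\R^d\setminus\Gamma$.

\smallskip
\emph{A complex in general position.}
We approximate $S$ by a piecewise affine map, in the classical manner of
\cite{Whitehead}. Take a triangulation $\cT$ of $\Omega$ from Lemma~\ref{L:tri}, and
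let $S_1$ be affine on each simplex and equal to $S$ at the vertices. The simplices
have bounded shape, so on each $n$-simplex $\Delta$
$$
|DS_1-DS|\leq C\diam\Delta\,\sup_\Delta|D^2S|,\qquad
|S_1-S|\leq C(\diam\Delta)^2\sup_\Delta|D^2S|.
$$
If $\varrho$ is small enough, then $S_1(\Delta)\subset S(\Omega)$, and
$u=S^{-1}\circ S_1-\Id$ satisfies
\begin{equation}\label{eq:u}
|Du|<\tfrac12,\qquad|u|<\dist(\cdot,A)\qquad\text{on each }\Delta.
\end{equation}
These conditions survive a sufficiently small change of the values of $S_1$ at each
vertex. We make such a change so that all coordinates of all these values have the
form $\theta_j+q_j$, with $q_j\in\Q$ and with no $j$ used twice. Thus the coordinates
belong to $\F$ and are algebraically independent. By \eqref{eq:u}, the extension of
$u$ by zero on $A$ is $\frac12$-Lipschitz on $\R^n$. Hence $S_1=S\circ(\Id+u)$ is a
homeomorphism of $\R^n$ that agrees with $S$ on $A$.

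Let $\Delta_1,\Delta_2,\dots$ be the $n$-simplices of $\cT$ that meet $[0,1]^n$. They
have finite total volume. Let $K$ be the union of their heavy faces and let
$K_1=S_1(K)$. Then $K_1$ is a simplicial complex, locally finite outside $S(A)$, and
$K_1\cup S(A)$ is compact. Below, $\sigma$ and $\sigma'$ denote $d$-simplices of $K_1$.

By algebraic independence, $\pi$ is injective on each $\sigma$. So $\sigma$ lies in the
graph of an affine function $X_\sigma+iY_\sigma:\R^d\to\C$, and $X_\sigma$, $Y_\sigma$
have coefficients in $\F$. Say that $\sigma$ is \emph{active} at $t$ if
$t\in\pi(\sigma)$. Two distinct simplices $\sigma,\sigma'$ \emph{cross} at $t$ if both
are active at $t$ and $X_\sigma(t)=X_{\sigma'}(t)$.

\begin{lemma}\label{L:cross}
For $t\in\Gamma$ we have $X_\sigma(t)\neq0$ for all $\sigma$, and no two simplices
cross at $t$. For every $t$, at most $M=4d(d+1)N$ simplices take part in a crossing at
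$t$, where $N$ is the constant from Lemma~\ref{L:tri}.
\end{lemma}
\begin{proof}
The coefficients of $X_\sigma$ are rational functions of the coordinates of the
vertices. Changing the $x$-coordinate of one vertex of $\sigma$ adds to $X_\sigma$ a
multiple of a non-constant affine function. If $\sigma'\neq\sigma$, this vertex can be
taken outside $\sigma'$. By algebraic independence, the functions $X_\sigma$ and
$X_\sigma-X_{\sigma'}$ are therefore non-constant. Their zero sets are among the
$\Pi_j$, which proves the first statement.

Consider $d+1$ pairs $\{\sigma_j,\sigma'_j\}$ such that no vertex occurs in two
different pairs. We claim that the functions $X_{\sigma_j}-X_{\sigma'_j}$ are linearly
independent. The determinant of their coefficients is a rational function of the
vertices, so it suffices to find one position of the vertices for which it is not
zero. Applying an invertible affine map of $\R^d$ to the $t$-coordinates of the
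vertices of one pair, we can turn $X_{\sigma_j}-X_{\sigma_j'}$ into any non-constant
affine function. We can do this for each pair separately and obtain
$t_1,\dots,t_d,1+t_1$. This proves the claim. In particular, the $d+1$ functions span
the constants and have no common zero.

Now fix $t$ and take a maximal family of pairs that cross at $t$ in which no vertex
occurs in two different pairs. By the claim, it has at most $d$ members. Let
$\mathcal D$ be the set of $d$-simplices that contain a vertex of one of these pairs.
Then $\#\mathcal D\leq2d(d+1)N$, and by maximality every crossing pair has a member in
$\mathcal D$. So a class of two or more active simplices with a common value of
$X_\sigma(t)$ has at most one member outside $\mathcal D$, and at least one in
$\mathcal D$. These classes together have at most $2\,\#\mathcal D$ members.
\end{proof}

From now on $m=2M+1$, and $\kappa$ is the constant of Proposition~\ref{P:interp}. Both
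depend on $n$ only.

\smallskip
\emph{Flattening the complex away from the crossings.}
Let $\pr(x+iy,t)=(x,t)$ and $\Omega'=(\R\times\R^d)\setminus(\{0\}\times\Gamma)$. By
Lemma~\ref{L:cross}, $\pr(K_1)\subset\Omega'$. Since $K_1$ accumulates only at $S(A)$,
the family $\{\pr(\sigma)\}$ is locally finite in $\Omega'$, and $\{\pi(\sigma)\}$ is
locally finite in $T$. Thus the set of crossings
$$
Z=\bigcup_{\sigma\neq\sigma'}\pr(\sigma)\cap\pr(\sigma')
$$
is closed in $\Omega'$, and $Z\subset\R\times T$ by Lemma~\ref{L:cross}.

We need a neighborhood of $Z$ that meets at most $M$ simplices over each $t$. Every
$t_o\in T$ has a neighborhood in which only simplices active at $t_o$ are active, and
only pairs that cross at $t_o$ cross. Cover $T$ by a locally finite family of compact
sets $U_k$, each contained in such a neighborhood of some point $t_k$. Let $Z'$ be the
set of all $(X_\sigma(t),t)$ such that, for some $k$, we have
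$t\in U_k\cap\pi(\sigma)$ and $\sigma$ takes part in no crossing at $t_k$. This set is
closed in $\R\times T$ and disjoint from $Z$. Choose a smooth $\chi:\Omega'\to[0,1]$
that equals $1$ near $Z$ and whose support, relative to $\Omega'$, lies in
$(\R\times T)\setminus Z'$. Put
$$
E_\sigma=\pi(\sigma)\cap T,\qquad
F_\sigma=\{t\in E_\sigma:\ (X_\sigma(t),t)\in\supp\chi\}.
$$
If $t\in U_k\cap F_\sigma$, then $\sigma$ takes part in a crossing at $t_k$. Hence each
$t$ lies in at most $M$ of the sets $F_\sigma$.

By compactness, $y\to0$ on $K_1$ as $(x,t)$ approaches $\{0\}\times\Gamma$. So there is
a positive smooth function $\rho$ on $\Omega'$ that tends to zero at
$\{0\}\times\Gamma$ and satisfies $|y|<\rho(x,t)$ on $K_1$. Over a point of
$\pr(K_1)\setminus Z$ lies exactly one simplex, and no other simplex lies over nearby
points. Since $1-\chi$ vanishes near $Z$, a partition of unity gives
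$b\in C^\infty(\Omega')$ with
$$
|b|<\rho,\qquad b(x,t)=(1-\chi(x,t))\,y\quad\text{for }(x+iy,t)\in K_1.
$$
Take $\mu\in C_c^\infty(\R)$ with $0\leq\mu\leq1$, $\mu=1$ on $[-1,1]$ and
$|\mu'|\leq1$. Define
$$
\Theta(x+iy,t)=\big(x+i\,(y-b\,\mu(y/\rho)),\,t\big)
$$
over $\Omega'$, and let $\Theta$ be the identity over $\{0\}\times\Gamma$. On each line
in the $y$-direction, $\Theta$ is a bijection with positive derivative. Because $\rho$
tends to zero, $\Theta$ is continuous at $S(A)$ and is the identity near all other
points over $\{0\}\times\Gamma$. Thus $\Theta$ is a homeomorphism of $\R^n$ that fixes
$S(A)$ pointwise and is an orientation preserving diffeomorphism of its complement. On
$K_1$ we have
$$
\Theta=(w_0,\pi),\qquad w_0(x+iy,t)=x+i\chi(x,t)y.
$$

\smallskip
\emph{The branched covering.}
The set $\Theta(K_1\cap\pr^{-1}(\supp\chi))\cup S(A)$ is compact and meets
$\C\times\Gamma$ only in $S(A)$. Hence there is a positive smooth function $r$ on $T$,
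tending to zero at $\Gamma$, such that $|z|<\kappa r(t)$ at all points of this set with
$t\in T$. The functions
$$
z_\sigma(t)=\frac{X_\sigma(t)+i\chi(X_\sigma(t),t)Y_\sigma(t)}{r(t)},\qquad t\in T,
$$
and the sets $E_\sigma$, $F_\sigma$ satisfy assumptions (a) and (b) of
Proposition~\ref{P:interp}. Let $\delta$ be the function that it provides.

Apply Lemma~\ref{L:basic} to $w_0$ on $K_1$. For $K_0$ take the union of all
$\sigma\cap\sigma'$ with $\sigma\neq\sigma'$, and let $O=K_1\cap\{\chi\circ\pr>0\}$.
This is a neighborhood of $K_0$, since $\pr(K_0)\subset Z$. We choose the numbers
$\delta_\sigma$ so small that the resulting function $w$ has two properties. First,
$$
|w-w_0|<r\delta\quad\text{on }K_1\cap\pr^{-1}(\supp\chi).
$$
This is possible because each simplex meets that set in a compact subset of
$\C\times T$. Second, the mapping $g_K=S^{-1}\circ\Theta^{-1}\circ(w,\pi)\circ S_1$ on
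$K$ satisfies
\begin{equation}\label{eq:gK}
\fint_\tau|D(g_K|_\tau)|^{n-1}\leq2^{n-1}
\quad\text{for every $d$-simplex }\tau\subset K.
\end{equation}
This is possible because $S^{-1}\circ\Theta^{-1}$ is smooth near
$\Theta(S_1(\tau))$, and for $w=w_0$ we get $g_K=\Id+u$, whose derivative has norm at
most $\frac32$.

For $t\in E_\sigma$, let $w_\sigma(t)$ be the value of $w/r(t)$ at the point of $\sigma$
over $t$. Condition (c) of Proposition~\ref{P:interp} holds. So does (d). Indeed, if
$z_\sigma(t_o)=z_{\sigma'}(t_o)$ for two distinct active simplices, then by the
injectivity of $\Theta$ they contain the same point over $t_o$. This point lies in $K_0$,
so $w$ is basic there. Let $H_t$ be the mappings given by the proposition, and define
$$
H(z,t)=\begin{cases}
\big(r(t)H_t(z/r(t)),\,t\big)&\text{if }t\in T,\\
\big(W(z),\,t\big)&\text{if }t\in\Gamma.
\end{cases}
$$

By (ii) and the homogeneity of $W$, we have $H(z,t)=(W(z),t)$ for $|z|\geq2r(t)$, and
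the first component of $H$ has modulus at most $\max\{|z|,2r(t)\}$. Hence $H$ is
continuous on $\R^n$ and smooth outside $S(A)$. It fixes $S(A)$ pointwise and maps the
complement of $S(A)$ into itself. By (iii) and Lemma~\ref{L:fiber}, $H$ is open and
discrete, and its Jacobian is negative a.e. On each plane $t=\mathrm{const}$ its total
degree is $-m$ and all local degrees are negative, so $H$ is at most $m$-to-one. Finally,
\begin{equation}\label{eq:HK}
H\circ\Theta=(w,\pi)\quad\text{on }K_1.
\end{equation}
Over $T$ this is (i). Over $\Gamma$ it holds because there $w=w_0$ is real, and $W$ fixes
the real axis.

\smallskip
\emph{Conclusion.}
Put
$$
g=S^{-1}\circ\Theta^{-1}\circ H\circ\Theta\circ S_1.
$$
This mapping is open, discrete, at most $m$-to-one, equal to the identity on $A$, and
smooth on each simplex of $\cT$. By \eqref{eq:HK}, $g=g_K$ on $K$. In view of
\eqref{eq:gK}, Lemma~\ref{L:squeeze} applies to $g$ and gives a homeomorphism $\Phi$ of
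$\Omega$. It preserves every simplex, so by Lemma~\ref{L:tri}(a) it extends by the
identity on $A$ to a homeomorphism of $\R^n$. Let
$$
h=g\circ\Phi.
$$
Then $h$ is open, discrete, at most $m$-to-one, locally Lipschitz in $\Omega$, and
$h=\Id$ on $A$. All factors other than $H$ are locally bi-Lipschitz and orientation
preserving away from $A$ or $S(A)$, so $J_h<0$ a.e. in $\Omega$. Moreover,
\begin{equation}\label{eq:energy}
\int_{[0,1]^n\setminus A}|Dh|^p<\infty\quad\text{for all }1\leq p<n-1.
\end{equation}

It remains to check the Sobolev regularity across $A$. Let $v$ be a component of
$h-\Id$. It is continuous and vanishes on $A$. For $s>0$, the truncation
$v_s=\operatorname{sgn}(v)\,(|v|-s)^+$ vanishes near $A$, so it is locally Lipschitz in
$\R^n$. As $s\to0$, we have $v_s\to v$ uniformly. By \eqref{eq:energy} and dominated
convergence, $\nabla v_s$ converges in $L^p_{\rm loc}$ to the function that equals
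$\nabla v$ in $\Omega$ and zero on $A$. Therefore $h\in W^{1,p}_{\rm loc}(\R^n,\R^n)$ for
all $p<n-1$, and $Dh$ is the identity matrix a.e. in $A$. The mapping $f=\cR\circ h$ has
all the properties listed in Theorem~\ref{main}. \qed

\end{document}
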